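# Equivalence of Subsystem Thermalization and Local Work Statistics in Floquet Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that subsystem thermalization of a driven spin chain is equivalent to a local form of the Jarzynski equality. Lin and Huang recently observed, for ten Ising spins, that subsystem relative entropy and work statistics follow the same Floquet crossover. We give inequalities in both directions for every chain length, every state and every nonzero temperature. The trace distance of a subsystem from its thermal state is at most a constant times the largest Jarzynski violation caused by unitary probes in a surrounding window, plus a term exponentially small in the window size. The constant depends neither on the chain length nor on the subsystem size. It stays finite at infinite temperature once the violation is divided by the inverse temperature. We also show that both diagnostics are small on the prethermal plateau, and that the two-point-measurement test of a single global cycle can err in both directions.

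## I. Introduction

A periodically driven interacting system is expected to heat to infinite temperature [1]. At high frequency it keeps its energy density for an exponentially long time [2,3]. A direct way to decide whether it is thermal at a given moment is *subsystem thermalization*: one compares its reduced density matrices with those of a Gibbs state [4].

A second approach uses *work statistics*. A Gibbs state obeys the Jarzynski equality $\langle e^{-\beta W}\rangle=1$ for every cyclic process [5], so a violation shows that a state is not globally thermal. For states with energy coherence, the two-point measurement (TPM) distribution can be replaced by a Kirkwood–Dirac quasiprobability [6], which is accessible by interferometry [7].

Lin and Huang [8] compared the two approaches in a driven Ising chain of ten sites. They found numerically that both follow the same crossover with driving frequency. Their result leaves open whether either diagnostic controls the other, and whether the agreement survives in long chains.

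The closest rigorous results fall into two groups. The first derives thermodynamic behavior from local thermality. Iyoda, Kaneko and Sagawa proved a short-time fluctuation theorem for a bath in a typical eigenstate [9], and locally thermal states yield no extensive work under short local operations [10].

The second group infers equilibrium from other conditions. Complete passivity characterizes thermal states [11], but it is an exact condition on arbitrarily many copies. The role of the canonical initial state in the Jarzynski equality has been analyzed for classical stochastic dynamics [12]. Energy–entropy balance inequalities in a window determine local expectation values, with an exponential rate established in Ref. [13] for commuting Hamiltonians. Approximate detailed balance implies Markov properties and permits Hamiltonian learning [14]. These last conditions are versions of the Kubo–Martin–Schwinger (KMS) condition and involve non-unitary operators. To our knowledge, no size-independent bound on reduced states has been derived from the Jarzynski equality alone.

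In this work we prove such a bound together with its converse. The result holds for non-commuting Hamiltonians and for pure or mixed states. It assumes no eigenstate thermalization, stationarity or translation invariance.

Section II defines the diagnostics. Section III states the equivalence and its consequences, and Sec. IV concludes. Appendix A collects locality estimates, Appendix B proves the main theorem, and Appendix C proves the remaining statements.

## II. Framework

### A. Floquet dynamics

The open chain of Ref. [8] is driven alternately by

$$H_J=-J\sum_{i<N}Z_iZ_{i+1}-h_z\sum_iZ_i,\qquad H_x=-h_x\sum_iX_i ,$$

so that

$$U_F=e^{-i\pi H_x/\omega}e^{-i\pi H_J/\omega},\qquad \rho_n=U_F^n\rho_0U_F^{-n}.$$

We compare a state $\rho$, such as $\rho_n$, with $\sigma=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$. The reference Hamiltonian is a sum of Pauli strings, $H=\sum_{P\ne1}h_PP$, on $N\ge R+1$ sites. We assume:

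* **(H1)** Each term lies in an interval of $R+1$ sites, and the terms touching any one site have $\sum|h_P|\le g$.
* **(H2)** Each interval of $R+1$ sites contains a term with $|h_P|\ge h_*>0$.

A condition like (H2) is needed, since no work is ever done in a region where $H$ vanishes. For $J\neq0$, both $H_J$ and $H_{\rm ave}=(H_J+H_x)/2$ qualify with $R=1$. The exact Floquet Hamiltonian is not of finite range and is not covered.

We allow any $|\beta|\le\beta_0$, where $\beta_0$ is arbitrary. In particular, $\beta$ may be fitted to the energy of $\rho_n$. The positive constants $K,c,\xi$ depend only on $R,g,h_*,\beta_0$ unless stated otherwise, and may change from line to line. We write $A^{+r}$ for the set of sites within distance $r$ of $A$.

### B. Subsystem thermalization characterization

For an interval $A$, define

$$\delta(A)=\|\rho_A-\sigma_A\|_1,\qquad S(A)=\mathrm{Tr}[\rho_A(\ln\rho_A-\ln\sigma_A)].$$

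The two quantities are interchangeable for fixed $|A|$, because (Appendix A)

$$\tfrac12\delta(A)^2\le S(A)\le e^{K|A|}\delta(A)^2. \tag{1}$$

### C. Fluctuation-theorem characterization

A cyclic process is described by a unitary $V$, which we call a *probe*. Its coherence-preserving characteristic function of work is

$$\chi_V(u)=\mathrm{Tr}[e^{iuH}Ve^{-iuH}\rho V^\dagger],\qquad \chi_V(i\beta)=\mathrm{Tr}[\rho\,V^\dagger\sigma V\sigma^{-1}]. \tag{2}$$

The Jarzynski equality reads $\chi_V(i\beta)=1$. The TPM function $\chi^{\rm TPM}_V$ is obtained by replacing $\rho$ with $\bar\rho$, the state dephased in the eigenspaces of $H$. The fluctuation-theorem indicator of Ref. [8] is

$$C^{\rm FT}=|\chi^{\rm TPM}_{U_F}(i\beta)-1|.$$

We change this indicator in three ways. We use probes supported on a window $\Omega$, we keep the coherence, and we divide by $|\beta|$:

$$\mathcal C(\Omega)=\max_{V\text{ on }\Omega}\frac{|\chi_V(i\beta)-1|}{|\beta|}. \tag{3}$$

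At $\beta=0$ we take the limit, which is the largest mean work, $\max_V|\mathrm{Tr}[\rho(V^\dagger HV-H)]|$.

## III. Exact characteristics of Floquet thermalization

### A. Characterization by the local fluctuation theorem

**Theorem 1.** *Assume (H1) and (H2). For all $N$, all $|\beta|\le\beta_0$, all states $\rho$, all intervals $A$ and $\Omega$, and all integers $\ell\ge|A|$ and $r\ge0$,*

$$\delta(A)\le K\big[\mathcal C(A^{+2\ell})+e^{-\ell/\xi}\big], \tag{4}$$

$$\mathcal C(\Omega)\le e^{K|\Omega|}\big[\delta(\Omega^{+r})+e^{-r}\big]. \tag{5}$$

*If $O$ is a Pauli string on $A$, then $|\mathrm{Tr}[(\rho-\sigma)O]|$ obeys the bound (4) with the maximum in (3) restricted to Clifford probes. It suffices to use products of one Pauli string and at most four rotations $e^{\pm i\pi P/4}$ about Pauli strings.*

The main assertion is (4). Its difficulty is that unitary conjugations fix the identity and preserve the trace, whereas the maps in the KMS condition do neither. We use the small energy bias of $\sigma$ on a block of fixed length to build a map that annihilates the identity and still reproduces $\sigma$. With this map, the KMS identity that we need becomes a bounded linear combination of Jarzynski equalities. The bias is of order $\beta$, which explains the normalization in (3).

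A violation of at most $\varepsilon$ on a window with $\ell\ge\max\{|A|,\xi\ln(1/\varepsilon)\}$ therefore certifies

$$\delta(A)\le K\varepsilon,\qquad S(A)\le e^{K|A|}\varepsilon^2 .$$

Taking $A$ to be the whole chain and $\ell\to\infty$ gives the global bound $\|\rho-\sigma\|_1\le K\,\mathcal C(\text{chain})$. Equations (1), (4) and (5) also give the following.

**Corollary 2.** *Take any sequence of chain lengths, driving frequencies, initial states, cycle numbers, sites $x$ and inverse temperatures $|\beta|\le\beta_0$. Then $S(\{x\}^{+r})\to0$ for every $r$ if and only if $\mathcal C(\{x\}^{+r})\to0$ for every $r$. The same equivalence holds for averages over $x$ and for maxima over $x$.*

The two diagnostics thus select the same thermalized regime, at finite and at infinite temperature.

Both terms in (4) have the best possible form. For $\rho=(1-p)\sigma+p\rho'$, both $\delta$ and $\mathcal C$ are proportional to $p$, so $\mathcal C$ cannot be replaced by a higher power. For the second term, take $H=-J\sum Z_iZ_{i+1}$ and $\rho=(1+Z_y)\sigma$ with $y$ just outside the window. Equation (2) gives $\chi_V(i\beta)=1$ for every probe in the window, yet $\delta(\{x\})\ge|\tanh\beta J|^{|x-y|}$.

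### B. Characterization by quantum coherence

Define $\mathcal C^{\rm TPM}$ and $\mathcal C^{\rm coh}$ as in (3), with $\chi_V-1$ replaced by $\chi_V^{\rm TPM}-1$ and by $\chi_V-\chi_V^{\rm TPM}$, respectively.

Applying Theorem 1 to $\bar\rho$ shows what TPM statistics measure: $\mathcal C^{\rm TPM}$ is equivalent to subsystem thermalization of the dephased state. For $\rho$ itself, the triangle inequality gives

$$\delta(A)\le K\big[\mathcal C^{\rm TPM}(A^{+2\ell})+\mathcal C^{\rm coh}(A^{+2\ell})+e^{-\ell/\xi}\big].$$

This single bound relates local versions of the three kinds of indicator studied in Ref. [8].

### C. Characterization of the prethermal plateau

The thermal initial state of Ref. [8] is a Gibbs state of $H_{\rm ave}$. For such a state, the heating bound of Ref. [2] controls both diagnostics.

**Corollary 3.** *Let $H=H_{\rm ave}$ and $\rho_0=\sigma$, with the couplings, $\beta$ and $r$ fixed. As $\omega\to\infty$, the averages over $x$ of $S(\{x\}^{+r})$ and $\mathcal C(\{x\}^{+r})$ in the state $\rho_n$ tend to zero. The convergence is uniform in $N$ and in $n\le e^{c\omega}/\omega$.*

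### D. Limits of the single-cycle test

The original indicator $C^{\rm FT}$ satisfies no analogue of (4) or (5).

**Proposition 4.**

*(a) Let $0<\beta\le\beta_0$, and let $U$ be a unitary with $\mathrm{Tr}[(U^\dagger\sigma U-\sigma)H]\ge wN$ for a fixed $w>0$. For large $N$ there is a state $\rho$ that commutes with $H$, has the same mean energy as $\sigma$, and satisfies*

$$\|\rho-\sigma\|_1\le e^{-cN},\qquad \chi^{\rm TPM}_U(i\beta)\ge e^{cN}.$$

*Here $c$ also depends on $w$.*

*(b) Let $H=H_{\rm ave}$ with $h_x\ne0$, or $H=H_J$ with $h_z\notin\{0,\pm2J\}$. For each interior site $x$ there is a state whose TPM statistics equal those of $\sigma$ for every probe, although $\delta(\{x\})\ge c$.*

The hypothesis in (a) says that the reversed cycle heats $\sigma$ at a nonzero rate per site. For example, take $U=U_F$ and $H=H_J$ with $J>0$ and $h_z\ge0$, and put $\theta=2\pi h_x/\omega$. The energy gain is

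$$J\sin^2\theta\sum_i\langle Z_iZ_{i+1}\rangle_\sigma+h_z(1-\cos\theta)\sum_i\langle Z_i\rangle_\sigma\ \ge\ (N-1)J\sin^2\theta\,\tanh\beta J,$$

by the Griffiths inequalities.

Part (a) rests on the known sensitivity of exponential averages to rare events [15]. Part (b) uses a coherent state with thermal populations, as in Ref. [16]. Finally, $C^{\rm FT}=0$ for *every* state at $\beta=0$. It therefore vanishes for the product state polarized along $y$, whose fitted $\beta$ is zero.

These examples do not contradict the ten-site data of Ref. [8]. They show why a criterion valid for all states and sizes needs the three changes made in (3).

## IV. Conclusion

Subsystem thermalization and the Jarzynski equality for local probes are equivalent in finite-range spin chains, with bounds that are uniform in system size and continue through infinite temperature. This turns the agreement observed in Ref. [8] into a theorem and identifies a work indicator for which it holds.

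The theorem says when a Floquet state is locally thermal; it does not prove that the driven Ising chain eventually heats. The constants are not optimized. The probes need site-resolved control, and we do not know whether circuits of fixed depth suffice. The proof also uses one dimension, since imaginary-time evolution of local operators can diverge in two dimensions [17].

## Appendix A: Locality estimates

### 1. A weighted norm

For a set of sites $\Lambda$, let

$$E_\Lambda(B)=4^{-|\Lambda|}\sum_{P\text{ on }\Lambda}PBP=2^{-|\Lambda|}\,\mathrm{Tr}_\Lambda B .$$

Operators on part of the chain are extended by the identity. We write $B^\Omega=E_{\Omega^c}(B)$ for the part of $B$ supported on $\Omega$.

Fix $\kappa=2g\beta_0$ and $\mu=3\kappa+1$. Let $d_I(P)$ be the largest distance from a site in the support of $P$ to the set $I$, with $d_I(1)=0$. For $B=\sum b_PP$, define

$$\|B\|_I=\sum_P|b_P|\,e^{\mu d_I(P)} .$$

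This norm dominates the operator norm, is submultiplicative, and does not increase when $I$ is enlarged. It also does not increase under $B\mapsto\mathrm{Tr}_\Lambda[B\eta]$ for any state $\eta$ on $\Lambda$. Moreover,

$$\|B-B^\Omega\|\le e^{-\mu r}\|B\|_I\qquad\text{if } I^{+r}\subset\Omega. \tag{A1}$$

### 2. Imaginary-time evolution

The following is a form of Araki's estimate [18].

**Lemma 5.** *If $P$ is a Pauli string on an interval $I$ and $|s|\le\beta_0$, then*

$$\|e^{-sH}Pe^{sH}-P\|_I\le K|s|e^{\kappa|I|}.$$

*Proof.* Expand in nested commutators with single terms of $H$. Keep track of a level $k$, initially $0$, such that the current string lies in $I^{+kR}$.

Terms contained in $I^{+kR}$ leave $k$ unchanged. Their total weight $\sum2|h_P|$ is at most $a_k=2g(|I|+2kR)$. Terms that cross the boundary of $I^{+kR}$ raise $k$ by one and have total weight at most $4gR$. All other terms commute with the string.

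The contributions of order $n$ with $k$ raises therefore have total coefficient at most $\frac{|s|^n}{n!}\binom nk(4gR)^ka_k^{n-k}$. Multiplying by $e^{\mu kR}$ and summing over $n$ and $k$ gives

$$f(|s|)=e^{2g|s||I|}\exp\!\big(4gR|s|\,e^{(\mu+4g|s|)R}\big).$$

Removing the term $n=0$ leaves $f(|s|)-1$. This is at most $(|s|/\beta_0)f(\beta_0)$, because $f$ has nonnegative Taylor coefficients. ∎

Put $\tau(B)=\sigma B\sigma^{-1}$. Since $E_I(B\sigma)\sigma^{-1}=4^{-|I|}\sum_PPB\,\tau(P)$, Lemma 5 gives

$$\|E_I(B\sigma)\sigma^{-1}\|\le\|E_I(B)\|+K|\beta|e^{\kappa|I|}\|B\|. \tag{A2}$$

It also gives $P\sigma P\le\|\sigma^{-1/2}P\sigma^{1/2}\|^2\sigma\le e^{K|I|}\sigma$, and hence

$$E_I(\sigma)\le e^{K|I|}\sigma. \tag{A3}$$

Taking marginals in (A3) shows that $\sigma_A\ge e^{-K|A|}$. The upper bound in (1) follows from $S(A)\le\mathrm{Tr}[(\rho_A-\sigma_A)^2\sigma_A^{-1}]$. The lower bound is Pinsker's inequality.

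### 3. Cutting out an interval

For an interval $\Lambda$, let $H_\Lambda$ be the sum of the terms inside it, and let $\sigma^\Lambda$ be the Gibbs state of $H_\Lambda$ on $\Lambda$. Let $H_\partial$ be the sum of the terms joining $\Lambda$ to its complement. Let $\partial\Lambda$ be the set of sites of $\Lambda$ that have a neighbor outside it.

Define $F_\Lambda=e^{-\beta H}e^{\beta(H-H_\partial)}$. Then

$$\sigma=F_\Lambda\,\sigma^\Lambda\zeta_\Lambda$$

for an operator $\zeta_\Lambda$ supported outside $\Lambda$. If $\Lambda$ is the whole chain, $F_\Lambda=1$.

As functions of $\beta$, we have $F'=-\tau(H_\partial)F$ and $(F^{-1})'=F^{-1}\tau(H_\partial)$. Lemma 5 bounds $\|\tau(H_\partial)\|_{\partial\Lambda}$ by $K$. Gronwall's inequality then gives

$$\|F_\Lambda^{\pm1}-1\|_{\partial\Lambda}\le K|\beta|, \tag{A4}$$

with $K$ independent of $|\Lambda|$.

For any operator $B$, put $\Gamma_\Lambda(B)=\mathrm{Tr}_\Lambda[BF_\Lambda\sigma^\Lambda]$. This operator is supported outside $\Lambda$, and

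$$E_\Lambda(B\sigma)=2^{-|\Lambda|}\Gamma_\Lambda(B)\zeta_\Lambda,\qquad E_\Lambda(F_\Lambda^{-1}\sigma)=2^{-|\Lambda|}\zeta_\Lambda. \tag{A5}$$

### 4. Clustering

We quote the following result of Bergamaschi and Chen [19, Corollary I.2], which extends Refs. [18,20]. Consider the Gibbs state of a finite open chain of $q$-qubit sites, with nearest-neighbor terms of norm at most one. For operators $B$ and $B'$ supported on intervals at distance $d$,

$$|\langle BB'\rangle-\langle B\rangle\langle B'\rangle|\le\alpha\|B\|\|B'\|e^{-d/\xi_0}, \tag{A6}$$

where $\alpha$ and $\xi_0$ depend only on $q$ and the inverse temperature.

Group $R$ sites into one, rescale the Hamiltonian, and absorb $\beta/\beta_0$ into the couplings. Then (A6) holds uniformly for all Hamiltonians obeying (H1) and all $|\beta|\le\beta_0$. In particular, a sum of $N$ bounded operators on intervals of bounded length, one around each site, has variance $O(N)$.

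## Appendix B: Derivation of Theorem 1

We assume $\beta\ne0$. The case $\beta=0$ follows by continuity at fixed $N$, because all constants are uniform in $\beta$.

### 1. Recovering the Gibbs state from a traceless component

**Lemma 6.** *There is a constant $m$ with the following property. For each interval $b$ of $\min(m,N)$ sites there are operators $T$ and $Q$ such that*

$$E_b(T)=0,\qquad Q\,E_b(T\sigma)=\sigma,\qquad \|T-H_b\|_b\le K|\beta|,\qquad \|Q\|_b\le K/|\beta| .$$

*Proof.* We first bound $u=\mathrm{Tr}[\sigma^bH_b]$ away from zero. By (H2), we can choose $\nu=\max\{1,\lfloor|b|/(2R+2)\rfloor\}$ terms in $b$ with $|h_P|\ge h_*$ that are pairwise more than $R$ apart. A product of two or more of them is not a term of $H$.

Insert the trial state $2^{-|b|}\prod_P[1-\tanh(\beta h_P)P]$, with the product over the chosen terms, into the Gibbs variational principle. Since the entropy of $\sigma^b$ is at most $|b|\ln2$, we obtain

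$$|b|\ln2-\beta u\ \ge\ \ln\mathrm{Tr}\,e^{-\beta H_b}\ \ge\ |b|\ln2+\nu\ln\cosh(\beta h_*).$$

Hence $|u|\ge c\nu|\beta|$.

Now set

$$D=E_b(H_bF_b^{-1}),\qquad T=H_bF_b^{-1}-D ,$$

so that $E_b(T)=0$. For a Pauli string $P=P_{\rm in}\otimes P_{\rm out}$ we have $E_b(H_bP)=h_{P_{\rm in}}P_{\rm out}$, where $h_1=0$ and $|h_{P_{\rm in}}|\le g$. Therefore

$$\|D\|_b\le g\|F_b^{-1}-1\|_b\le K|\beta| .$$

Also $\|\Gamma_b(1)\|_b\le\|F_b\|_b\le K$. Neither constant depends on $|b|$.

From the definition of $\Gamma_b$,

$$\Gamma_b(T)=u-D\,\Gamma_b(1).$$

Fix $m$ so large that $|u|\ge2\|D\Gamma_b(1)\|_b$ whenever $|b|=m$. If $N<m$, then $b$ is the whole chain and $D=0$. In either case a Neumann series gives $\|\Gamma_b(T)^{-1}\|_b\le2/|u|$.

By (A5), the operator $Q=2^{|b|}F_b\,\sigma^b\,\Gamma_b(T)^{-1}$ satisfies $QE_b(T\sigma)=\sigma$. The norm bounds follow from (A4), since $|b|\le m$. ∎

### 2. Decomposition into unitary probes

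Unital channels are affine combinations of unitary conjugations [21]. We need an explicit decomposition of one particular map.

Suppose that $\Phi(B)=\sum_jc_jV_j^\dagger BV_j$ with complex $c_j$ and unitaries $V_j$ on $\Omega$. The *cost* of $\Phi$ is the infimum of $\sum|c_j|$ over such decompositions. Cost is subadditive and submultiplicative. Write $L_M(B)=MB$ and $\mathrm{ad}_M(B)=[M,B]$.

**Lemma 7.** *Let $b,\Lambda\subset\Omega$. Let $M$ and $T$ be supported on $\Omega$, with $E_b(T)=0$. Then*

$$\Phi=(1-E_\Lambda)L_ME_bL_T$$

*annihilates the identity and has cost at most $420\|M\|\|T\|$. The same bound holds with only the Clifford probes of Theorem 1, if each norm is replaced by the sum of the absolute Pauli coefficients.*

*Proof.* For a Hermitian unitary $P$,

$$i[P,B]=e^{i\pi P/4}Be^{-i\pi P/4}-e^{-i\pi P/4}Be^{i\pi P/4}.$$

Every Hermitian contraction is a convex combination of Hermitian unitaries. Hence $\mathrm{ad}_M$ has cost at most $4\|M\|$.

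Put $\Pi=1-E_\Omega$, which has cost at most $2$, and $\tilde L_M=\Pi L_M\Pi$. Let $\mathrm{tr}$ denote the normalized trace. Averaging over the Pauli strings on $\Omega$ gives

$$
\begin{aligned}
4^{-|\Omega|}\sum_P\mathrm{ad}_{MP}\,\mathrm{ad}_P(B)&=MB-ME_\Omega(B)-E_\Omega(MB)+\mathrm{tr}(M)B\\
&=\big[\tilde L_M+\mathrm{tr}(M)\Pi\big](B).
\end{aligned}
$$

So $\tilde L_M$ has cost at most $8\|M\|+2\|M\|=10\|M\|$.

Since $E_b(T)=0$, we have $\Phi E_\Omega=0$, that is, $\Phi=\Phi\Pi$. The maps $1-E_b$ and $1-E_\Lambda$ absorb $\Pi$ on either side. Substituting $E_b=1-(1-E_b)$ yields

$$\Phi=(1-E_\Lambda)\big[\tilde L_{MT}-\tilde L_M(1-E_b)\tilde L_T\big].$$

Its cost is at most $2(10+200)\|M\|\|T\|$.

For the Clifford statement, expand each operator in Pauli strings before applying the first identity. Each resulting probe contains at most four rotations, separated by Pauli strings. These strings can be moved to one end, since doing so changes only the signs of the rotations. ∎

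Define $\mathcal J(B)=\mathrm{Tr}[\rho B\sigma^{-1}]$, so that $\chi_V(i\beta)=\mathcal J(V^\dagger\sigma V)$. The property $\Phi(1)=0$ means that $\sum c_j=0$. Therefore

$$|\mathcal J(\Phi(\sigma))|=\Big|\sum_jc_j\big[\chi_{V_j}(i\beta)-1\big]\Big|\le420\,\|M\|\|T\|\,|\beta|\,\mathcal C(\Omega). \tag{B1}$$

### 3. From work statistics to the subsystem

We may assume $\ell\ge m$, since otherwise (4) holds after enlarging $K$. Set $\Lambda=A^{+\ell}$ and $\Omega=A^{+2\ell}$, and choose $b\subset\Lambda$ as in Lemma 6. Let $O$ be supported on $A$ with $\|O\|\le1$, and put

$$O^\circ=O-\mathrm{Tr}[\sigma^\Lambda O],\qquad \Gamma=\Gamma_\Lambda(O^\circ),\qquad G=O^\circ-\Gamma F_\Lambda^{-1}.$$

The subtraction in $G$ is modeled on the Gibbs condition of Araki and Ion [22].

*The operator $\Gamma$ is small.* Writing $F_\Lambda=\sum f_PP$, we have

$$\Gamma=\sum_Pf_P\,\mathrm{Tr}[O^\circ P_{\rm in}\sigma^\Lambda]\,P_{\rm out}.$$

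Thus $\|\Gamma\|_\Lambda\le K$ by (A4). The strings with $d_{\partial\Lambda}(P)>\ell/2$ contribute at most $Ke^{-\mu\ell/2}$ to $\|\Gamma\|$.

For every other string, $P_{\rm in}=P_LP_R$, where the two factors lie on opposite sides of $A$ at distance at least $\ell/2$. Apply (A6) to $\sigma^\Lambda$, first to separate $P_R$ and then to separate $P_L$. Since $\mathrm{Tr}[\sigma^\Lambda O^\circ]=0$, the trace is at most $Ke^{-\ell/2\xi_0}$ in modulus. Hence

$$\|\Gamma\|\le Ke^{-\ell/\xi}. \tag{B2}$$

*The probes control $\mathrm{Tr}[\rho G]$.* Equation (A5) gives $E_\Lambda(G\sigma)=0$. With $M=GQ$, Lemma 6 therefore yields the exact identity

$$G\sigma=(1-E_\Lambda)\big(M\,E_b(T\sigma)\big). \tag{B3}$$

We now truncate to $\Omega=\Lambda^{+\ell}$. We have $M=O^\circ Q-\Gamma F_\Lambda^{-1}Q$ and $(O^\circ Q)^\Omega=O^\circ Q^\Omega$. Lemma 6, (A1) and (A4) give

$$\|M^\Omega\|\le\frac K{|\beta|},\qquad \|M-M^\Omega\|\le\frac{Ke^{-\mu\ell}}{|\beta|},$$

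$$\|T^\Omega\|\le K,\qquad\|T-T^\Omega\|\le K|\beta|e^{-\mu\ell}.$$

Also $E_b(T^\Omega)=0$. Let $\Phi$ be the map of Lemma 7 built from $M^\Omega$ and $T^\Omega$. Then (B3) becomes

$$G\sigma=\Phi(\sigma)+(1-E_\Lambda)(\Delta\sigma),$$

where

$$\Delta=(M-M^\Omega)\,E_b(T\sigma)\sigma^{-1}+M^\Omega\,E_b\big((T-T^\Omega)\sigma\big)\sigma^{-1}.$$

By (A2) and $E_b(T)=0$, we have $\|E_b(T\sigma)\sigma^{-1}\|\le K|\beta|$. The factors of $\beta$ therefore cancel in both terms, and $\|\Delta\|\le Ke^{-\mu\ell}$.

Applying (A2) to $\Lambda$, with $|\Lambda|\le3\ell$, gives

$$\big|\mathcal J\big((1-E_\Lambda)(\Delta\sigma)\big)\big|\le Ke^{(3\kappa-\mu)\ell}=Ke^{-\ell}.$$

Since $\mathcal J(G\sigma)=\mathrm{Tr}[\rho G]$, Eq. (B1) implies

$$|\mathrm{Tr}[\rho G]|\le K\big[\mathcal C(\Omega)+e^{-\ell}\big].$$

*Completion.* Combining the last bound with (B2) and (A4) gives

$$\big|\mathrm{Tr}[\rho O]-\mathrm{Tr}[\sigma^\Lambda O]\big|\le K\big[\mathcal C(\Omega)+e^{-\ell/\xi}\big].$$

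The same inequality holds for the state $\sigma$, with $\mathcal C=0$. Subtracting the two and maximizing over $O$ proves (4).

If $O$ is a Pauli string, then $\|M\|_\Lambda\le K/|\beta|$ and $\|T\|_\Lambda\le K$. These norms dominate the sums of absolute Pauli coefficients, so the Clifford version of Lemma 7 applies.

### 4. From the subsystem to work statistics

For a unitary $V$ on $\Omega$, put $B_V=V^\dagger(\tau(V)-V)$. Then $\chi_V(i\beta)-1=\mathrm{Tr}[\rho B_V]$ and $\mathrm{Tr}[\sigma B_V]=0$.

The absolute Pauli coefficients of $V$ sum to at most $2^{|\Omega|}$. Lemma 5 therefore gives $\|B_V\|_\Omega\le|\beta|e^{K|\Omega|}$. Truncating $B_V$ to $\Omega^{+r}$ and using (A1), we find

$$|\chi_V(i\beta)-1|=|\mathrm{Tr}[(\rho-\sigma)B_V]|\le\|B_V\|_\Omega\big[\delta(\Omega^{+r})+2e^{-\mu r}\big].$$

This proves (5) and completes the proof of Theorem 1. ∎

## Appendix C: Derivation of Corollary 3 and Proposition 4

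### 1. The prethermal plateau

Mori, Kuwahara and Saito [2] proved that, for large $\omega$,

$$\|U_F^{-n}H_{\rm ave}U_F^n-H_{\rm ave}\|\le KN(\omega^{-1}+ne^{-c\omega}),$$

with constants that depend only on the couplings. Entropy is conserved, so the global relative entropy per site obeys

$$s:=N^{-1}S(\rho_n\Vert\sigma)=N^{-1}\beta\,\mathrm{Tr}[(\rho_n-\sigma)H]\le K/\omega$$

for $n\le e^{c\omega}/\omega$.

We convert this into a local bound by the standard entropy inequality. Choose Hermitian contractions $O_x$ on $\{x\}^{+r}$ with $\mathrm{Tr}[(\rho_n-\sigma)O_x]=\delta(\{x\}^{+r})$. Put

$$\phi(t)=\ln\mathrm{Tr}\exp\Big(-\beta H+t\sum_xO_x\Big).$$

The second derivative $\phi''$ is a Duhamel variance, which is at most the ordinary variance. Applying (A6) to the perturbed Hamiltonian gives $\phi''\le K_rN$ on $[0,1]$, where $K_r$ also depends on $r$.

The Gibbs variational principle then yields

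$$t\sum_x\delta(\{x\}^{+r})\le Ns+\phi(t)-\phi(0)-t\phi'(0)\le Ns+K_rNt^2 .$$

Taking $t=\omega^{-1/2}$ shows that the average of $\delta(\{x\}^{+r})$ is $O(\omega^{-1/2})$ for each $r$. Equations (1) and (5) complete the proof. ∎

### 2. A nearly thermal state that fails the global test

Let $e=\mathrm{Tr}[\sigma H]$, and let $\Pi_>$ project onto energies at least $e+wN/2$.

By (A6), the energy variance is at most $KN$ for all inverse temperatures in $[-\beta_0,\beta_0]$. Chernoff's bound then gives $\mathrm{Tr}[\Pi_>\sigma]\le e^{-c_1N}$. On the other hand, the hypothesis and $\|H\|\le gN$ imply $\mathrm{Tr}[\Pi_>U^\dagger\sigma U]\ge w/4g$.

In the state $\eta_>=\Pi_>\sigma/\mathrm{Tr}[\Pi_>\sigma]$, Eq. (2) therefore gives

$$\chi_U(i\beta)=\frac{\mathrm{Tr}[\Pi_>U^\dagger\sigma U]}{\mathrm{Tr}[\Pi_>\sigma]}\ge\frac w{4g}e^{c_1N}.$$

To match the energy, we need $e-e_0\ge c$, where $e_0$ is the ground energy. Choose a term with $|h_P|\ge h_*$, and let $I$ be the interval of sites within distance $R$ of its support. The energies of the two states $(1\pm P)E_I(\sigma)$ differ by $2|h_P|$. By (A3), both states are at most $K\sigma$. Since $H-e_0\ge0$, it follows that $2h_*\le K(e-e_0)$.

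We can thus mix $\eta_>$ with a ground state to obtain a state $\eta$ of mean energy $e$, in which $\eta_>$ has weight at least $c/N$. Put

$$\rho=(1-p)\sigma+p\eta,\qquad p=e^{-c_1N/2}.$$

On states commuting with $H$, the function $\chi_U(i\beta)=\chi_U^{\rm TPM}(i\beta)$ is linear and nonnegative. Part (a) follows. ∎

### 3. A non-thermal state that passes every TPM test

Dephasing annihilates $Y_x$ in both cases. For $H_{\rm ave}$, this is because $[H_{\rm ave},Z_x]=ih_xY_x$. For $H_J$, it is because flipping spin $x$ always changes the energy.

Hence $\rho=\sigma^{1/2}(1+Y_x)\sigma^{1/2}$ is a state with $\bar\rho=\sigma$, and all its TPM statistics are thermal. However,

$$\mathrm{Tr}[(\rho-\sigma)Y_x]=\|\sigma^{1/4}Y_x\sigma^{1/4}\|_2^2 .$$

The Cauchy–Schwarz inequality gives

$$1=\mathrm{Tr}\big[(\sigma^{1/4}Y_x\sigma^{1/4})(\sigma^{-1/4}Y_x\sigma^{1/4})\sigma^{1/2}\big]\le\|\sigma^{1/4}Y_x\sigma^{1/4}\|_2\,\|\sigma^{-1/4}Y_x\sigma^{1/4}\| .$$

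The last factor is at most $K$ by Lemma 5, so $\delta(\{x\})\ge K^{-2}$. This proves part (b). ∎
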